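\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheoremstyle{statements}{5pt}{3pt}{\itshape}{0pt}{\scshape}{.}{5pt}{}
\swapnumbers
\theoremstyle{statements}
\newtheorem{Theo}{Theorem}[subsection]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\La}{\mathit\Lambda}
\newcommand{\Ga}{\mathit\Gamma}
\newcommand{\Si}{\mathit\Sigma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\GHom}{{\rm GHom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Mod}{{\rm Mod}\hspace{.5pt}}
\newcommand{\GMod}{{\rm GMod}\hspace{.5pt}}
\newcommand{\Pf}{\noindent{\it Proof.} }

\begin{document}

\title[Left almost split morphisms]{\sc Domains of left almost split morphisms\\ over countable rings}
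\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Left almost split morphisms; Nakayama functor; Auslander-Reiten formula; pure-injective modules; reduced powers; graded modules.}

\subjclass[2020]{16G70, 16D70, 16W50, 03E75, 18G80.}

\begin{abstract}
We determine the modules over a countable ring that are domains of left almost split morphisms in the category of all modules. They are necessarily pure-injective, and they are precisely the Auslander-Reiten translates formed with respect to injective envelopes of simple modules. For countable rings, this settles the left-hand side of a problem going back to Auslander, whose right-hand side was settled by \v Saroch. The modules may have any cardinality, and no axiom beyond ZFC is used. Over an arbitrary ring, we reach the same conclusion for modules of cardinality less than the continuum. As an application, a graded module over an algebra given by a locally finite quiver over a countable field is the domain of a left almost split morphism if and only if it is indecomposable and finitely copresented. We also classify the domains of left almost split morphisms in the derived category of a countable ring and in the stable homotopy category.
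\end{abstract}

\maketitle

\section*{Introduction}

An almost split sequence consists of a left almost split morphism followed by a right almost split one. In 1975, Auslander asked which modules occur at the two ends of such a sequence in the category of all modules over a ring; see \cite[page 4]{Aus1}. The problem makes sense for each of the two morphisms separately, and it is formulated in this way in \cite[Section 1]{Sar}. On the right, it was solved by \v Saroch: the codomains of right almost split morphisms are the finitely presented modules with local endomorphism ring. He deduced that the first term of an almost split sequence is pure-injective. This deduction uses the right half of the sequence, and so it does not apply to a left almost split morphism on its own.

On the left, the answer is known among pure-injective modules; see \cite{CB1, Pre}. What is missing is whether any other module can occur. It is easy to see that the domain of a left almost split morphism is $\lambda$-pure-injective for some regular cardinal $\lambda$. Cort\'es-Izurdiaga and \v Saroch have shown that $\lambda$-pure-injective modules are pure-injective under the set-theoretic hypothesis that $0^\sharp$ does not exist; see \cite{CIS}. This route cannot give an unconditional answer, since the group $\Z$ is $\lambda$-pure-injective whenever $\lambda$ is strongly compact. We shall prove in ZFC that, over a countable ring, the domain of every left almost split morphism is pure-injective, and we shall thereby classify these domains. Over an uncountable ring, we obtain this only under a size condition on the module, and we do not know whether that condition can be removed in ZFC.

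Our results are related to the work of Lin and Liu on graded algebras given by locally finite quivers; see \cite{LL}. By applying a Nakayama functor to a finite projective presentation, they obtain Auslander-Reiten formulas in which the other variable is an arbitrary graded module, and hence almost split sequences starting with finitely copresented modules. We use a similar formula in the opposite direction. If a left almost split morphism is not a pure monomorphism, then the formula yields a section from its domain into an Auslander-Reiten translate. The new part of the paper is the proof that a pure monomorphism is never left almost split. It rests on averaging partial solutions of a linear system in such a way that the error can be absorbed. We now describe the sections in order.

In Section 1, we gather the required facts on purity and reduced powers. In Section 2, we state the Auslander-Reiten formula over a ring with enough idempotents; see (\ref{formula}), and we use it to construct and to recognize the left almost split morphisms that are not pure monomorphisms; see (\ref{recognition}). These two sections contain nothing essentially new.

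In Section 3, we prove the main technical result. Suppose that a module admits averaging along filters closed under $\theta$ intersections. Over a countable ring, a pure system of equations in this module is then solvable as soon as its subsystems of size {\it less than} $\theta$ are; see (\ref{descent}). The passage from $\theta^+$ to $\theta$ is reminiscent of Ulam matrices and of the theorem of Kunen and Prikry on ultrafilters in \cite{KP}. Our argument treats regular and singular cardinals alike.

In Section 4, we establish pure-injectivity and the classification over countable rings; see (\ref{main-pi}) and (\ref{main}). By a different argument, we then handle small modules over arbitrary rings, including the countable dimensional modules over real or complex algebras; see (\ref{small}).

In Section 5, we apply these results to graded modules, where they give a converse to the existence theorem of Lin and Liu; see (\ref{graded}), and to compactly generated triangulated categories; see (\ref{triangulated}).

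\section{Preliminaries}

\noindent In this section, we set up our conventions and recall some standard facts. We work in ZFC, and $\N$ denotes the set of non-negative integers.

\subsection{\sc Modules} By a {\it ring} we mean a ring $\La$ with a set of pairwise orthogonal idempotents $e_x$ such that $\La=\oplus_{x,y}\,e_y\La e_x$. Rings with identity are included. We write $\Mod\La$ for the category of left $\La$-modules $M$ such that $M=\oplus_x e_xM$, and $\Hom$ for its morphism groups. Limits and colimits are computed separately on the groups $e_xM$. In particular, products are exact. For a set $J$, the product and the direct sum of $J$ copies of $M$ are denoted by $M^J$ and $M^{(J)}$.

\subsection{\sc Purity} We refer to \cite{CB2, JL, Pre} for this subsection. A short exact sequence is {\it pure} if it stays exact under $\Hom(X,-)$ for every finitely presented $X$, or equivalently, if it is a direct limit of split sequences. A morphism $f:M\to N$ is a pure monomorphism if and only if it has the following property: given a morphism $d:X\to X'$ of finitely presented modules and a morphism $s:X\to M$ such that $fs$ factors through $d$, the morphism $s$ factors through $d$. It suffices to test this with $X$ and $X'$ finitely generated projective. If a composite $gf$ is a pure monomorphism, then so is $f$. A module is {\it pure-injective} if it is injective relative to pure monomorphisms, and {\it pure-projective} modules are defined dually.

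\begin{Lemma}\label{countable}
Let $\La$ be a countable ring, and let $L\in\Mod\La$.
\begin{enumerate}[$(1)$]
\item There is a pure exact sequence $0\to K\to P\to L\to 0$ in which $K$ and $P$ are direct sums of finitely presented modules.
\item The module $L^{\N}/L^{(\N)}$ is pure-injective.
\end{enumerate}
\end{Lemma}

\Pf Over a countable ring with identity, pure submodules of pure-projective modules are pure-projective; see \cite{GJ}, and Statement (2) holds; see \cite{Myc}. Both facts can also be found in \cite[Chapter 7]{JL}.

In general, let $\La^1$ be the countable ring obtained by adjoining an identity to $\La$. Finitely presented modules and pure exact sequences in $\Mod\La$ remain such over $\La^1$. Thus the first fact passes to $\Mod\La$. The second passes as well, because $\Hom_{\La^1}(X,H)=\Hom(X,\La H)$ for $X\in\Mod\La$ and every $\La^1$-module $H$.

Now choose a pure epimorphism onto $L$ from a direct sum $P$ of finitely presented modules. Its kernel $K$ is pure-projective. By the Eilenberg swindle, $K\oplus P'\cong P'$ for some direct sum $P'$ of finitely presented modules. Adding $P'$ to $K$ and to $P$ gives Statement (1). This proves the lemma.

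\subsection{\sc Left almost split morphisms} A {\it section} is a morphism with a left inverse. A morphism $f:M\to N$ in an additive category is {\it left almost split} if the morphisms with domain $M$ that factor through $f$ are exactly those that are not sections. No minimality is required. The same definition is used in any full subcategory.

\begin{Lemma}\label{basic}
Let $f:M\to N$ be left almost split in a full subcategory $\cX$ of an additive category with products.
\begin{enumerate}[$(1)$]
\item The ring $\End(M)$ is local.
\item If $g_j:M\to X_j$, with $j\in J$, are morphisms in $\cX$ such that $(g_j):M\to\prod_jX_j$ is a section, then some $g_j$ is a section.
\end{enumerate}
\end{Lemma}

\Pf The elements of $\End(M)$ without a left inverse are those factoring through $f$. They form a proper left ideal, so $\End(M)$ is local. If no $g_j$ is a section, then $(g_j)$ factors through $f$. Since $f$ is not a section, neither is $(g_j)$. This proves the lemma.

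\subsection{\sc Reduced powers} All filters are proper. Let $\cF$ be a filter on a set $J$. The {\it reduced power} $M^J/\cF$ of a module $M$ is the direct limit of the $M^Y$, with $Y\in\cF$, along the projections. The diagonal morphism
$$\delta_{\cF}:M\to M^J/\cF$$
is a direct limit of sections, and hence a pure monomorphism. Likewise, the canonical morphism $M^J\to M^J/\cF$ is a pure epimorphism. If $X$ is finitely generated, then a morphism $(t_j):X\to M^J$ vanishes in $M^J/\cF$ if and only if $\{j\mid t_j=0\}\in\cF$. The reduced power along the cofinite filter on $\N$ is $M^{\N}/M^{(\N)}$.

A full subcategory of $\Mod\La$ that is closed under products and direct limits is closed under reduced powers. This applies to $\Mod\La$ itself and to all its definable subcategories.

\section{Auslander-Reiten translates}

\noindent The purpose of this section is to reduce our problem to a question about purity. The results go back in substance to Auslander; see \cite{Aus2}, and compare \cite{CB1, Pre}. We include the short proofs.

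\subsection{\sc The Auslander-Reiten formula} Let $d:P_1\to P_0$ be a morphism of finitely generated projective modules. For $X\in\Mod\La$, put
$$F_d(X)={\rm Coker}\big(\Hom(d,X):\Hom(P_0,X)\to\Hom(P_1,X)\big),$$
and write $[s]$ for the class of $s:P_1\to X$. Thus $[s]=0$ if and only if $s$ factors through $d$. Consequently, $f$ is a pure monomorphism if and only if $F_d(f)$ is injective for every $d$.

We have $F_d\cong T\otimes_\La-$, where $T$ is the cokernel of $\Hom(d,\La)$, a finitely presented right module. So $F_d$ takes values in the left modules over $\Ga_d=\End(T)$. Given an injective left $\Ga_d$-module $I$, we define a left $\La$-module
$$\tau_I(d)=\oplus_x\,\Hom_{\Ga_d}(Te_x,I).$$
A module isomorphic to some $\tau_I(d)$, where $I$ is the injective envelope of a simple $\Ga_d$-module, will be called a {\it simple translate}.

\begin{Lemma}\label{formula}
Let $\La$ be a ring, with $d$ and $I$ as above. The evaluation map $\varepsilon:F_d(\tau_I(d))\to I$ is an isomorphism, and for every $X\in\Mod\La$, there is a natural isomorphism
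$$\Hom(X,\tau_I(d))\to\Hom_{\Ga_d}(F_d(X),I):g\mapsto\varepsilon\circ F_d(g).$$
\end{Lemma}

\Pf The displayed map is the adjunction isomorphism. For a right $\La$-module $Z$, consider the natural map
$$Z\otimes_\La\tau_I(d)\to\Hom_{\Ga_d}(\Hom(Z,T),I):z\otimes a\mapsto\big(h\mapsto a(h(z))\big).$$
It is bijective for $Z=e_x\La$. As $I$ is injective, both sides are right exact in $Z$, so it is bijective for every finitely presented $Z$. For $Z=T$, it is the map $\varepsilon$. This proves the lemma.

\smallskip

\noindent{\sc Remark.} Let $\La$ be an algebra over a field $k$, and put $D=\Hom_k(-,k)$. For $I=D\Ga_d$, the module $\tau_I(d)$ is the kernel of $\nu(d)$, where $\nu$ is the Nakayama functor. The formula is then the one obtained from the isomorphisms $\Hom(X,\nu P_i)\cong D\Hom(P_i,X)$, as in the proof of \cite[(3.4.1)]{LL}.

\subsection{\sc Recognizing the translates} Since $X$ is arbitrary in Lemma \ref{formula}, we may take it to be the domain of a left almost split morphism.

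\begin{Prop}\label{recognition}
Let $\La$ be a ring. For $M\in\Mod\La$, the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $M$ is a simple translate.
\item $M$ is pure-injective and is the domain of a left almost split morphism in $\Mod\La$.
\item $M$ is the domain of a left almost split morphism in $\Mod\La$ that is not a pure monomorphism.
\end{enumerate}
\end{Prop}

\Pf Let $M=\tau_I(d)$, where $I$ has a simple essential socle. As $F_d$ sends pure monomorphisms to monomorphisms, $M$ is pure-injective by Lemma \ref{formula}. By the same lemma, $g:M\to X$ is a section if and only if $\varepsilon$ factors through $F_d(g)$, that is, if and only if $F_d(g)$ is injective. Choose $s:P_1\to M$ such that $\varepsilon([s])$ generates the socle of $I$. Then $g$ fails to be a section if and only if $gs$ factors through $d$. This happens if and only if $g$ factors through the morphism $M\to N$ obtained by pushing out $d$ along $s$. So (1) implies (2).

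A pure monomorphism with pure-injective domain is a section. Therefore (2) implies (3).

Let $f:M\to N$ be as in (3). There exist $d$ and a nonzero $[s]\in F_d(M)$ that is annihilated by $F_d(f)$. The cyclic module $\Ga_d[s]$ has a simple quotient, whose injective envelope we call $I$. Then some $\Ga_d$-linear map $F_d(M)\to I$ is nonzero on $[s]$. By Lemma \ref{formula}, there exists $g:M\to\tau_I(d)$ with $F_d(g)([s])\ne0$. It cannot factor through $f$, so it is a section. By the first paragraph and Lemma \ref{basic}(1), the module $\tau_I(d)$ is indecomposable. As $M\ne0$, the morphism $g$ is an isomorphism. This proves the proposition.

\section{Averaging along filters}

\noindent In this section, we study modules that are direct summands of their reduced powers by way of the diagonal. No almost split morphism is involved.

\subsection{\sc Means and summable morphisms} Let $M\in\Mod\La$, and let $\cF$ be a filter on $J$. A {\it mean on $M$ along $\cF$} is a morphism $\varphi:M^J\to M$ that factors through $M^J/\cF$ and is left inverse to the diagonal. It exists if and only if $\delta_\cF$ is a section. Given a mean $\varphi$ and a family of morphisms $t_j:X\to M$ with $j\in J$, we write
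$$\textstyle\int t_j=\varphi\circ(t_j)_{j\in J}:X\to M.$$
This expression is additive in the family, and it depends only on the restriction of the family to any member of $\cF$. Moreover, $\int t=t$ for a constant family, and $(\int t_j)h=\int t_jh$ for every $h:X'\to X$.

For a module $K$, let $q_n:K\to K^{\N}$ be the $n$-th canonical injection. We call a morphism $u:K\to M$ {\it summable} if there exists $\Psi:K^{\N}\to M$ such that $\Psi q_n=u$ for all $n\in\N$.

\begin{Lemma}\label{summable}
Let $\La$ be a countable ring. A summable morphism $u:K\to M$ factors through every pure monomorphism $K\to P$.
\end{Lemma}

\Pf Let $\Psi$ be as above, and consider the morphism
$$K^{\N}\to M:(y_n)\mapsto\Psi(y_0,\,y_1-y_0,\,y_2-y_1,\ldots).$$
It restricts to $u$ on the diagonal. On $K^{(\N)}$, it is given by a finite telescoping sum, and so it vanishes. Hence $u$ factors through $K^{\N}/K^{(\N)}$, which is pure-injective by Lemma \ref{countable}(2). This proves the lemma.

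\subsection{\sc Solving systems by averaging} A {\it system in $M$} is a pair of morphisms
$$\iota:K\to P\quad\mbox{and}\quad c:K\to M,$$
together with a decomposition $K=\oplus_{\sigma\in\Si}K_\sigma$. It is called {\it pure} if $\iota$ is a pure monomorphism. A {\it solution on} a subset $Y$ of $\Si$ is a morphism $x:P\to M$ such that $x\iota$ and $c$ agree on $K_\sigma$ for every $\sigma\in Y$.

Let $\theta$ and $\chi$ be infinite cardinals. We denote by $J(\chi,\theta)$ the set of subsets of $\chi$ of cardinality at most $\theta$. Let $\cF(\chi,\theta)$ be the filter on $J(\chi,\theta)$ generated by the sets $\{S\mid Z\subseteq S\}$ with $Z\in J(\chi,\theta)$. It is closed under intersections of at most $\theta$ members.

A system with a solution on every subset of cardinality at most $\theta$ can be solved by averaging along such a filter. The next statement assumes solutions only on the subsets of cardinality less than $\theta$. An average of these need not be a solution, but we can arrange for its error to be summable.

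\begin{Prop}\label{error}
Let $\La$ be a ring and $\theta$ an infinite cardinal. Let $M$ be a module having a mean along $\cF(\chi,\theta)$ for every infinite cardinal $\chi$. If a system $(\iota,c)$ in $M$ has a solution on every subset of $\Si$ of cardinality less than $\theta$, then there exists $x:P\to M$ such that $c-x\iota$ is summable.
\end{Prop}

\Pf Fix a regular cardinal $\chi$ greater than $\theta$, than $|\Si|$, and than $|\Hom(K_\sigma,M)|$ for every $\sigma\in\Si$. Put $J=J(\chi,\theta)$, and fix a mean on $M$ along $\cF(\chi,\theta)$. For every $S\in J$, fix an injective map $p_S:S\to\theta$. Given ordinals $\alpha\le\alpha'\le\beta<\chi$, we put
$$E(\alpha,\alpha',\beta)=\{S\in J\mid\beta\in S,\mbox{ and }p_S(\beta)<p_S(\gamma)\mbox{ for all }\gamma\in S\cap[\alpha,\alpha')\}.$$

{\it Step $1$: choosing intervals.} For $\sigma\in\Si$ and $\alpha\le\alpha'<\chi$, let $U_\sigma(\alpha,\alpha')$ be the set of morphisms of the form $\int t_S$, where $(t_S)_{S\in J}$ is a family in $\Hom(K_\sigma,M)$ vanishing outside $E(\alpha,\alpha',\beta)$ for some $\beta$ with $\alpha'\le\beta<\chi$.

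If $\alpha'\le\alpha''\le\beta$, then $E(\alpha,\alpha'',\beta)\subseteq E(\alpha,\alpha',\beta)$. So, for fixed $\sigma$ and $\alpha$, the sets $U_\sigma(\alpha,\alpha')$ decrease as $\alpha'$ increases. They are eventually constant, because $\chi$ is regular and greater than $|\Hom(K_\sigma,M)|$. Since $|\Si|<\chi$, a recursion along a well-ordering of $\Si$ produces pairwise disjoint intervals $[\alpha_\sigma,\alpha'_\sigma)$ in $\chi$ such that
$$U_\sigma(\alpha_\sigma,\alpha'_\sigma)=U_\sigma(\alpha_\sigma,\alpha')\quad\mbox{whenever }\alpha'_\sigma\le\alpha'<\chi.\eqno(*)$$
Fix $\beta<\chi$ with $\beta\ge\alpha'_\sigma$ for all $\sigma\in\Si$.

\smallskip

{\it Step $2$: averaging partial solutions.} For $S\in J$ with $\beta\in S$, put
$$Y(S)=\{\sigma\in\Si\mid p_S(\gamma)<p_S(\beta)\mbox{ for some }\gamma\in S\cap[\alpha_\sigma,\alpha'_\sigma)\}.$$
The intervals being disjoint and $p_S$ being injective, $|Y(S)|\le|p_S(\beta)|<\theta$. So we may choose a solution $x_S:P\to M$ on $Y(S)$. If $\beta\notin S$, put $x_S=0$. Now set
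$$\textstyle x=\int x_S\quad\mbox{and}\quad u=c-x\iota=\int(c-x_S\iota).$$

Fix $\sigma\in\Si$, and write $u_\sigma$ for the restriction of $u$ to $K_\sigma$. Let $t_S$ be the restriction of $c-x_S\iota$ to $K_\sigma$ if $\beta\in S$, and let $t_S=0$ otherwise. Since $\{S\mid\beta\in S\}$ belongs to the filter, $u_\sigma=\int t_S$. If $\beta\in S$ and $S\notin E(\alpha_\sigma,\alpha'_\sigma,\beta)$, then $\sigma\in Y(S)$, and hence $t_S=0$. This shows that $u_\sigma\in U_\sigma(\alpha_\sigma,\alpha'_\sigma)$. By $(*)$, we obtain
$$u_\sigma\in U_\sigma(\alpha_\sigma,\alpha')\quad\mbox{whenever }\beta\le\alpha'<\chi.\eqno(**)$$

{\it Step $3$: repeating the error.} Choose a well-ordering of $W=\Si\times\N$, a set of cardinality less than $\chi$. By recursion on $w=(\sigma,n)\in W$, we choose ordinals $\gamma_w\le\beta_w<\chi$ and a family $(t^w_S)_{S\in J}$ in $\Hom(K_\sigma,M)$ as follows. Take $\gamma_w\ge\beta$ greater than $\beta_v$ for all $v<w$. By $(**)$, there exist $\beta_w\ge\gamma_w$ and a family $(t^w_S)$ vanishing outside
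$$E_w=E(\alpha_\sigma,\gamma_w,\beta_w)$$
such that $\int t^w_S=u_\sigma$.

Suppose that $S\in E_v\cap E_w$, where $v<w=(\sigma,n)$. Then $\beta_v\in S$ and $\alpha_\sigma\le\beta\le\beta_v<\gamma_w$. By the definition of $E_w$, we get $p_S(\beta_w)<p_S(\beta_v)$. There is no infinite strictly decreasing sequence of ordinals. Therefore each $S\in J$ belongs to only finitely many of the sets $E_w$.

\smallskip

{\it Step $4$: summing.} For $w=(\sigma,n)$, let $\pi_w:K^{\N}\to K_\sigma$ be the $n$-th projection followed by the projection $K\to K_\sigma$. By Step 3, for each $S\in J$, the sum
$$\textstyle\Psi_S=\sum_{w\in W}t^w_S\,\pi_w:K^{\N}\to M$$
has only finitely many nonzero terms. Put $\Psi=\int\Psi_S$. The restriction of $\Psi_Sq_n$ to $K_\sigma$ is $t_S^{(\sigma,n)}$. So the restriction of $\Psi q_n$ to $K_\sigma$ is $\int t_S^{(\sigma,n)}=u_\sigma$. Thus $\Psi q_n=u$ for all $n$, and $u$ is summable. This proves the proposition.

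\smallskip

Over a countable ring, a summable error can be removed.

\begin{Theo}\label{descent}
Let $\La$ be a countable ring and $\theta$ an infinite cardinal. Let $M$ be a module having a mean along $\cF(\chi,\theta)$ for every infinite cardinal $\chi$. If a pure system in $M$ has a solution on every subset of $\Si$ of cardinality less than $\theta$, then it has a solution on $\Si$.
\end{Theo}

\Pf Let $x$ be given by Proposition \ref{error}. By Lemma \ref{summable}, we have $c-x\iota=x'\iota$ for some $x':P\to M$. Then $x+x'$ is a solution on $\Si$. This proves the theorem.

\section{Domains of left almost split morphisms}

\noindent This section contains our main results. The only morphisms that we test against a left almost split morphism are the diagonals $\delta_\cF$. Thus we may work in any full subcategory closed under reduced powers, a generality that will be needed in Section 5.

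\subsection{\sc The countable case} A left almost split pure monomorphism would determine an unsolvable system. We show that it would also supply the means needed to solve a smallest unsolvable part of this system.

\begin{Theo}\label{main-pi}
Let $\La$ be a countable ring, and let $\cX$ be a full subcategory of $\Mod\La$ closed under reduced powers. If $f:M\to N$ is left almost split in $\cX$, then $M$ is pure-injective.
\end{Theo}

\Pf Suppose that $M$ is not pure-injective. By Lemma \ref{countable}(2), the pure monomorphism $M\to M^{\N}/M^{(\N)}$ is not a section. So it factors through $f$, and $f$ is a pure monomorphism. Let $L$ be the cokernel of $f$. By Lemma \ref{countable}(1), there is a pure exact sequence
$$0\longrightarrow K\stackrel{\iota}{\longrightarrow}P\longrightarrow L\longrightarrow0,$$
where $P$ is a direct sum of finitely presented modules and $K=\oplus_{\sigma\in\Si}K_\sigma$ with every $K_\sigma$ finitely presented. Since $N\to L$ is a pure epimorphism, $P\to L$ lifts to a morphism $h:P\to N$. Then $h\iota=fc$ for some $c:K\to M$, and $f$ is the pushout of $\iota$ along $c$. As $f$ is not a section, the system $(\iota,c)$ has no solution on $\Si$.

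Let $Y\subseteq\Si$ be finite, and put $K_Y=\oplus_{\sigma\in Y}K_\sigma$. Then $\iota$ restricts to a morphism $d:K_Y\to P'$, where $P'$ is a finitely presented direct summand of $P$. The restriction of $fc$ to $K_Y$ factors through $d$. Since $f$ is pure, so does the restriction of $c$. Extending by zero from $P'$ to $P$, we obtain a solution on $Y$.

Choose a subset $\Si'$ of $\Si$ on which there is no solution and whose cardinality $\theta$ is as small as possible. We have just seen that $\theta$ is infinite.

Let $\chi$ be an infinite cardinal, and write $J=J(\chi,\theta)$ and $\cF=\cF(\chi,\theta)$. We claim that $\delta_\cF$ is a section. If not, then $\delta_\cF=gf$ for some $g:N\to M^J/\cF$. Since $P$ is pure-projective, $gh$ lifts to a morphism $(x_S):P\to M^J$. We have $gh\iota=\delta_\cF\, c$. As $K_\sigma$ is finitely generated, the set
$$J_\sigma=\{S\in J\mid x_S\iota\mbox{ and }c\mbox{ agree on }K_\sigma\}$$
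belongs to $\cF$ for every $\sigma$. Since $|\Si'|=\theta$, the intersection of the $J_\sigma$ with $\sigma\in\Si'$ belongs to $\cF$, so it contains some $S$. Then $x_S$ is a solution on $\Si'$, which is impossible. This establishes the claim.

Thus $M$ has a mean along every $\cF(\chi,\theta)$. The restrictions of $\iota$ and $c$ to $\oplus_{\sigma\in\Si'}K_\sigma$ form a pure system. By the minimality of $\theta$, it has a solution on every subset of $\Si'$ of cardinality less than $\theta$. By Theorem \ref{descent}, it has a solution on $\Si'$, a contradiction. This proves the theorem.

\smallskip

Taking $\cX=\Mod\La$ and applying Proposition \ref{recognition}, we arrive at the classification.

\begin{Theo}\label{main}
Let $\La$ be a countable ring. A module is the domain of a left almost split morphism in $\Mod\La$ if and only if it is a simple translate.
\end{Theo}

\noindent{\sc Example.} (1) The domains of left almost split morphisms of abelian groups are the groups $\Z/p^n\Z$ and $\Z(p^\infty)$, where $p$ is prime and $n\ge1$. Indeed, these are simple translates of $p^n:\Z\to\Z$ and of $\Z\to0$, respectively. Conversely, a pure-injective group is a direct summand of a product of such groups; see \cite[(38.1)]{Fuc}, so Lemma \ref{basic}(2) applies.

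(2) Over an artin algebra, every simple translate is finitely generated. Conversely, every finitely generated indecomposable module is the dual of an indecomposable finitely presented right module, and hence a simple translate. So, over a countable artin algebra, the domains of left almost split morphisms are exactly the finitely generated indecomposable modules.

\subsection{\sc Small modules over arbitrary rings} Recall that a set carries a countably complete non-principal ultrafilter if and only if its cardinality is at least some measurable cardinal; see \cite[Chapter 10]{Jec}. We call a set {\it non-measurable} if its cardinality is less than every measurable cardinal. Sets of cardinality at most $2^{\aleph_0}$ are non-measurable. The next argument is modelled on \L o\'s's theorem on slender groups; see \cite[Chapter III]{EM}.

\begin{Lemma}\label{Los}
Let $\La$ be a ring, and let $M$ be a module with local endomorphism ring such that ${\rm id}_M$ is not summable. If $M$ has a mean along a filter $\cF$, then $\cF$ is contained in a countably complete ultrafilter.
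\end{Lemma}

\Pf Let $\cF$ be a filter on $J$. For $Y\subseteq J$, let $m(Y)\in\End(M)$ be the integral of the family equal to ${\rm id}_M$ on $Y$ and to zero elsewhere. Call $Y$ {\it large} if $m(Y)$ is invertible. Then $J$ is large. Since $\End(M)$ is local, whenever a large set is the disjoint union of two sets, one of them is large.

Suppose that $Y_0,Y_1,\ldots$ are large sets such that every $j\in J$ lies in only finitely many of them. Let $\pi_n:M^{\N}\to M$ be the projections, and let $\Psi_j$ be the sum of the $m(Y_n)^{-1}\pi_n$ with $j\in Y_n$. Then $(\int\Psi_j)q_n={\rm id}_M$ for all $n$, against the hypothesis. So there is no such sequence.

In particular, some large set $X$ does not contain two disjoint large subsets, for otherwise repeated splitting would give infinitely many pairwise disjoint large sets. Put $\cU=\{Y\subseteq J\mid X\cap Y\mbox{ is large}\}$. For every partition of $J$ into finitely many possibly empty sets, exactly one part lies in $\cU$. Hence $\cU$ is an ultrafilter. It contains $\cF$, since $m(X\setminus Y)=0$ for $Y\in\cF$. If it were not countably complete, it would contain a decreasing sequence of sets with empty intersection. Their intersections with $X$ would form a sequence of the kind just excluded. This proves the lemma.

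\smallskip

For an infinite regular cardinal $\lambda$, let $\cF_\lambda$ be the filter of subsets of $\lambda$ with bounded complement. In the next proof, the use of a product of measurable size is in the spirit of Eda's work on radicals of abelian groups; see \cite{Eda}.

\begin{Prop}\label{non-measurable}
Let $\La$ be a ring, and let $\cX$ be a full subcategory of $\Mod\La$ closed under reduced powers. If $f:M\to N$ is left almost split in $\cX$ and every $e_xM$ is non-measurable, then ${\rm id}_M$ is summable.
\end{Prop}

\Pf Suppose that ${\rm id}_M$ is not summable. By Lemma \ref{basic}(1), we may apply Lemma \ref{Los} to $M$.

Let $\mu$ be a regular cardinal greater than $|M|+|N|+|\La|+\aleph_0$. Suppose that $\delta_{\cF_\mu}=gf$ for some $g$. For each $y\in e_xN$, choose a representative $(g_\alpha(y))_{\alpha<\mu}$ of $g(y)$ in $(e_xM)^\mu$. The condition that $g_\alpha$ defines a $\La$-linear map with $g_\alpha f={\rm id}_M$ consists of fewer than $\mu$ equations, each of which holds for all sufficiently large $\alpha$. Hence they all hold for some $\alpha$, which is absurd since $f$ is not a section. So $\delta_{\cF_\mu}$ is a section. By Lemma \ref{Los}, there exists a measurable cardinal.

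Let $\kappa$ be the least measurable cardinal, and let $C$ be the set of infinite regular cardinals below $\kappa$. By Lemma \ref{Los}, no $\delta_{\cF_\lambda}$ with $\lambda\in C$ is a section. By Lemma \ref{basic}(2), neither is
$$\textstyle\delta=(\delta_{\cF_\lambda}):M\to\prod_{\lambda\in C}M^\lambda/\cF_\lambda.$$

Choose a normal ultrafilter $\cU$ on $\kappa$. It is $\kappa$-complete and non-principal, it contains $C$, and every function $b:C\to\kappa$ with $b(\lambda)<\lambda$ for all $\lambda$ is constant on a member of $\cU$; see \cite[Chapter 10]{Jec}. Since $|e_xM|<\kappa$, a family in $e_xM$ indexed by a member of $\cU$ is constant on a member of $\cU$. We denote this constant by $\lim$. It is compatible with addition and with the action of $\La$. So we obtain a morphism
$$\textstyle r:\prod_{\lambda\in C}M^\lambda\to M:\big((y^\lambda_\alpha)_{\alpha<\lambda}\big)_{\lambda\in C}\mapsto\lim_{\alpha<\kappa}\big(\lim_{\lambda\in C,\,\lambda>\alpha}\,y^\lambda_\alpha\big).$$

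Assume that for each $\lambda\in C$ there is $b(\lambda)<\lambda$ such that $y^\lambda_\alpha=0$ for $\alpha\ge b(\lambda)$. Then $b$ has a constant value $\alpha_0$ on a member of $\cU$. The inner limit vanishes for all $\alpha\ge\alpha_0$, and so the outer limit vanishes. Thus $r$ induces a morphism $\prod_{\lambda\in C}M^\lambda/\cF_\lambda\to M$. It is left inverse to $\delta$, a contradiction. This proves the proposition.

\begin{Theo}\label{small}
Let $\La$ be a ring and $M\in\Mod\La$. Assume one of the following conditions.
\begin{enumerate}[$(1)$]
\item Every $e_xM$ has cardinality less than $2^{\aleph_0}$.
\item $\La$ is an algebra over a non-measurable field $k$, and every $e_xM$ has dimension less than $2^{\aleph_0}$.
\end{enumerate}
Then $M$ is the domain of a left almost split morphism in $\Mod\La$ if and only if it is a simple translate.
\end{Theo}

\Pf By Proposition \ref{recognition}, it suffices to show that $M$ is pure-injective if it is such a domain. We use the following criterion; see \cite[(3.5)]{CB2}. A module $M$ is pure-injective if, for every finitely presented $X$, the descending chain condition holds for the subgroups of $\Hom(X,M)$ of the form $\Hom(X',M)\,d$, where $d:X\to X'$ and $X'$ is finitely presented.

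Suppose that $H_0\supset H_1\supset\cdots$ is a strictly descending chain of such subgroups, given by morphisms $d_n:X\to X_n$. Choose $a_n\in H_n\setminus H_{n+1}$. By Proposition \ref{non-measurable}, there exists $\Psi:M^{\N}\to M$ with $\Psi q_n={\rm id}_M$ for all $n$. For a sequence $z=(z_n)$ of integers in Case (1), or of scalars in Case (2), put
$$a(z)=\Psi\circ(z_na_n)_{n\in\N}\in\Hom(X,M).$$
If $m$ is the least index with $z_m\ne0$, then $(z_na_n)_{n\in\N}-q_mz_ma_m$ factors through $d_{m+1}$, because each of its components does. Hence $a(z)\in z_ma_m+H_{m+1}$. So $a(z)\ne0$ whenever $z_m$ is invertible.

In Case (1), the additive map $a$ is therefore injective on $\{0,1\}^{\N}$. In Case (2), it is a linear embedding of $k^{\N}$, whose dimension is at least $2^{\aleph_0}$. Both are impossible, since $\Hom(X,M)$ embeds in a finite direct sum of groups $e_xM$. This proves the theorem.

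\section{Graded modules and triangulated categories}

\noindent We finish with two settings in which the classification takes a more concrete form.

\subsection{\sc Graded modules} Let $\La=kQ/R$, where $k$ is a field, $Q$ is a locally finite quiver and $R$ is a homogeneous ideal generated in degrees at least two. As in \cite{LL}, we write $\GMod\La$ for the category of all unitary graded left modules, $\GHom_\La$ for its morphism spaces, and $M_i(x)=e_xM_i$ for the pieces of a graded module $M$. This category is equivalent to $\Mod\tilde\La$, where $\tilde\La$ has idempotents $e_{i,x}$ with $(i,x)\in\Z\times Q_0$, and $e_{j,y}\tilde\La e_{i,x}=e_y\La_{j-i}e_x$.

By \cite[(3.2.1)]{LL}, the graded Nakayama functor $\nu$ is an equivalence from the finitely generated graded projective modules to the finitely cogenerated graded injective modules, and there are binatural isomorphisms
$$\GHom_\La(X,\nu P)\cong D\GHom_\La(P,X)$$
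for all graded modules $X$. The kernels of morphisms $\nu P_1\to\nu P_0$ are the {\it finitely copresented} graded modules. They form a Krull-Schmidt category, closed under direct summands; see \cite[(2.12.5)]{LL}.

\begin{Theo}\label{graded}
Let $\La=kQ/R$ be as above, and let $M\in\GMod\La$. Assume that $k$ is countable, or that $k$ is non-measurable and every $M_i(x)$ has dimension less than $2^{\aleph_0}$. Then $M$ is the domain of a left almost split morphism in $\GMod\La$ if and only if it is indecomposable and finitely copresented.
\end{Theo}

\Pf Let $f:M\to N$ be left almost split. Then $M$ is indecomposable, so it is supported by a connected component of $Q$. As $\GMod\La$ is the product of the categories attached to these components, we may assume that $Q$ is connected, and hence countable. By Theorem \ref{main} or Theorem \ref{small}, applied to $\tilde\La$, the module $M$ is pure-injective. So $f$ is not a pure monomorphism. Thus $F_d(f)$ annihilates a nonzero $[s]\in F_d(M)$, for some morphism $d$ of finitely generated graded projective modules.

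The Nakayama functor yields an isomorphism
$$\GHom_\La(X,{\rm Ker}\,\nu(d))\cong DF_d(X),$$
natural in $X$. A linear form on $F_d(M)$ that is nonzero on $[s]$ corresponds to a morphism $M\to{\rm Ker}\,\nu(d)$ that does not factor through $f$. This morphism is a section, and so $M$ is finitely copresented.

Conversely, let $M$ be indecomposable and finitely copresented. If it is not graded injective, then it starts an almost split sequence in $\GMod\La$; see \cite[(3.5.1)]{LL}. If it is graded injective, then its graded socle is simple and essential; see \cite[(2.9.3), (2.12.2)]{LL}. In this case, the projection $M\to M/{\rm soc}\hspace{.5pt}M$ is left almost split. This proves the theorem.

\subsection{\sc Triangulated categories} Let $\cT$ be a compactly generated triangulated category. Given a compact object $C$ and an injective right module $I$ over $\Ga=\End(C)$, Brown representability yields an object $\nu_IC$ with natural isomorphisms
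$$\Hom_\cT(X,\nu_IC)\cong\Hom_\Ga(\Hom_\cT(C,X),I);$$
see \cite{Kra2}. By Yoneda's lemma, they are given by $g\mapsto\varepsilon\circ\Hom_\cT(C,g)$ for some $\varepsilon:\Hom_\cT(C,\nu_IC)\to I$. Taking $X=C$ shows that $\varepsilon$ is an isomorphism. This is the analogue of Lemma \ref{formula}.

We say that the compact objects {\it form a countable category} if they have countably many isomorphism classes and countable morphism groups. This holds in the derived category of a countable ring and in the stable homotopy category of spectra.

\begin{Theo}\label{triangulated}
Let $\cT$ be a compactly generated triangulated category whose compact objects form a countable category. An object $M$ is the domain of a left almost split morphism in $\cT$ if and only if $M\cong\nu_IC$, where $C$ is compact and $I$ is the injective envelope of a simple right $\End(C)$-module.
\end{Theo}

\Pf Let $M=\nu_IC$ be as stated, and choose $s:C\to M$ such that $\varepsilon(s)$ generates the socle of $I$. A morphism $g:M\to X$ is a section if and only if $\Hom_\cT(C,g)$ is injective, that is, if and only if $gs\ne0$. So the morphism from $M$ to the cone of $s$ is left almost split. In particular, $\nu_IC$ is indecomposable.

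Conversely, let $f:M\to N$ be left almost split. The contravariant additive functors from the compact objects to abelian groups are the modules over a countable ring $\La$. Let $H:\cT\to\Mod\La$ be the restricted Yoneda functor, which reflects isomorphisms. By the theorem of Adams and Neeman, $H$ is full and its essential image $\cX$ consists of all cohomological functors; see \cite{Ada, Nee}. These are the flat $\La$-modules; see \cite[(2.7)]{Kra1}. They are closed under products and direct limits.

Being full and reflecting isomorphisms, $H$ reflects sections. Hence $H(f)$ is left almost split in $\cX$, and $H(M)$ is pure-injective by Theorem \ref{main-pi}. Let $L$ be the cone of $f$. If $H(f)$ were a monomorphism, then $0\to H(M)\to H(N)\to H(L)\to0$ would be exact. It would be pure since $H(L)$ is flat, and so it would split, which is absurd.

Therefore $fs=0$ for some nonzero $s:C\to M$ with $C$ compact. Put $\Ga=\End(C)$, and let $I$ be the injective envelope of a simple quotient of $s\Ga$. Some $\Ga$-linear map $\Hom_\cT(C,M)\to I$ is nonzero on $s$. It corresponds to a morphism $g:M\to\nu_IC$ with $gs\ne0$. Then $g$ does not factor through $f$, so it is a section. Since $\nu_IC$ is indecomposable, $g$ is an isomorphism. This proves the theorem.

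\end{document}
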